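\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newcommand{\F}{\mathcal{F}}
\newcommand{\kB}{k_{\rm B}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{Imaging a single atom at the quantum limit\\ in a time-of-flight experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show theoretically that two short flashes of patterned, far-detuned light
during a time of flight can turn the image of a single atom into any
prescribed measurement of its motion, to arbitrary accuracy. In particular,
the image can reveal which trap level the atom occupied. Time-of-flight
thermometry then approaches the quantum Cram\'er--Rao bound, for any trap and
over any finite temperature range. In a harmonic trap this divides the number
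of atoms required by $1+\cosh(\hbar\omega/\kB T)$, compared with a perfect
image of a free expansion. We prove that one flash cannot do this. The general
construction needs extremely detailed patterns, so we also give two simple
staircase patterns that recover $84\%$ of the quantum Fisher information in the
low-temperature limit.
\end{abstract}

\section{Introduction}\label{sec:intro}

The temperature of an atom in an optical tweezer can be measured by releasing
it and recording where it arrives. Fuhrmanek \emph{et al.}\ did so with single
photon events, a resolution near $1~\mu$m and a detection probability of
$4.4\%$~\cite{Fuhrmanek}. Free-space imaging has since become nearly
ideal~\cite{Bergschneider,Litvinov}, with a point-spread function of $255$\,nm
and a classification fidelity of $99.7\%$ in~\cite{Litvinov}. Single-atom
expansions have also been followed in the quantum
regime~\cite{Brown,Verstraten}. The remaining limitation is the observable
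itself. In a harmonic trap of frequency $\omega$, a perfect image of the
expansion contains only a fraction $1/[1+\cosh(\hbar\omega/\kB T)]$ of the
Fisher information on $T$ that the atom carries. Light pulses can give joint
access to position and momentum~\cite{Cooper}, but Gaussian measurements of
this kind are inefficient at low temperature~\cite{Cenni,Liu}.
Release-and-recapture thermometry has been optimized~\cite{Glatthard}, but
yields one bit per atom. Sideband thermometry is efficient near the ground
state~\cite{Vybornyi}, but needs resolved sidebands and coherent control of
internal states.

In this paper we remove this limitation by imprinting phases on the atom in
flight. Our main result is that \emph{two} flashes can send any finite set of
orthogonal motional states to disjoint regions of the image, with probability
as close to one as desired. One position measurement, even one made with a
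single photon, is then a measurement of the energy that the atom had in the
trap. No measurement of the atom gives more information on $T$. The number two
is optimal. With $b=\hbar\omega/\kB T$ large, the best information per atom is
of order
\[
b^2e^{-2b},\qquad b^2e^{-3b/2},\qquad b^2e^{-b}
\]
for zero, one and two flashes respectively.

The closest earlier work is in optics, where sequences of phase planes are used
to sort spatial modes~\cite{Morizur}. Two planes approximately sort angular
momentum~\cite{Berkhout}, and seven have sorted $210$ Hermite--Gauss
modes~\cite{Fontaine}. General sets of $M$ modes have been sorted by one plane
with a transmission of order $1/M$~\cite{Cohen}, and small sets by two
optimized planes with loss~\cite{Fickler}. The minimum number of planes is
posed as an open problem in~\cite{Kupianskyi}. We answer it for the case in
which neither the number of pixels nor the shape of the detector regions is
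restricted. In the related problem of resolving two close
sources~\cite{Tsang}, a single $\pi$ phase step is known to improve the scaling
of the information~\cite{Paur}. Numerical optimization for that problem has
recently reached $82\%$ of the quantum limit with two planes and $98\%$ with
four~\cite{Hu}. Finally, every unitary has a constant-depth quantum circuit if
enough ancillas are allowed~\cite{Nehoran}. That work also encodes a state in
Gaussian variables, but does not give a two-plane measurement.

Section~\ref{sec:setup} defines the model, and Sect.~\ref{sec:requirements}
shows that fewer than two flashes are not enough. The two-flash sequence is
constructed in Sect.~\ref{sec:sequence}, and finite resolution is treated in
Sect.~\ref{sec:resolution}. Section~\ref{sec:temperature} gives the
consequences for thermometry, with simple explicit patterns, and
Sect.~\ref{sec:noise} bounds the effect of imperfections. All results are
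analytical. No experiment or simulation is reported.

\section{Model of the setup}\label{sec:setup}

We consider motion in $d$ dimensions, with $d=2$ for patterns projected along
the imaging axis. A flash is a pulse of far-detuned light, short enough that
the atom does not move during it. It multiplies the wave function by
$e^{i\chi(x)}$, where the real function $\chi$ can be chosen freely.
Spontaneous scattering is neglected and gravity is assumed to be compensated.
The atom flies for a time $t_0$, receives a flash $\chi_1$, flies for $t_1$,
receives a flash $\chi_2$, and flies for $t_2$. Its position $r$ is then
recorded.

We set $\hbar=m=1$ in the dynamics and write
$\F f(k)=\hat f(k)=(2\pi)^{-d/2}\int f(x)e^{-ik\cdot x}dx$. Free flight acts as
\begin{equation}\label{eq:flight}
(U_tf)(r)=(it)^{-d/2}\,e^{i|r|^2/2t}\,\F\big[e^{i|x|^2/2t}f\big](r/t).
\end{equation}
The quadratic phases can be absorbed into the flashes by defining
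\[
\phi_1(x)=\chi_1(x)+\frac{|x|^2}{2t_1},\qquad
\phi_2(k)=\chi_2(t_1k)+\Big(t_1+\frac{t_1^2}{t_2}\Big)\frac{|k|^2}{2}.
\]
If $u$ is the wave function just before the first flash, the rescaled final
position $y=t_1r/t_2$ has density $|Vu(y)|^2$, where
\begin{equation}\label{eq:V}
V=\F\,e^{i\phi_2}\,\F\,e^{i\phi_1}.
\end{equation}
For a single flash the corresponding operator is $\F e^{i\phi_1}$.

In an isotropic harmonic trap, the first flight only dilates the eigenfunctions
and multiplies them by constant phases and by a common quadratic phase. We
absorb the latter in $\phi_1$ and measure lengths in units of
$\ell=[\hbar(1+\omega^2t_0^2)/m\omega]^{1/2}$. The states before the first
flash are then the Hermite functions $\psi_n$. Along each axis,
$\psi_0=\pi^{-1/4}e^{-x^2/2}$ and $\psi_1=\sqrt2\,x\psi_0$.

\section{Requirements for time-of-flight imaging at the quantum limit}
\label{sec:requirements}

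Let level $n$, of energy $E_n$, be occupied with probability
$p_n\propto e^{-E_n/\kB T}$. A measurement has an outcome distribution
$P(y)=\sum_np_nP_n(y)$. We use the dimensionless Fisher information
$J=\langle(T\partial_T\ln P)^2\rangle$, for which the Cram\'er--Rao bound with
$N_{\rm at}$ detected atoms reads $\delta T/T\ge(N_{\rm at}J)^{-1/2}$.

Write $\langle E|y\rangle$ for the mean energy conditioned on the outcome.
Since $T\partial_T\ln P=(\langle E|y\rangle-\langle E\rangle)/\kB T$,
\begin{equation}\label{eq:J}
J=\frac{\Var\langle E|y\rangle}{(\kB T)^2}
 =C-\frac{\big\langle(E-\langle E|y\rangle)^2\big\rangle}{(\kB T)^2},
\qquad C=\frac{\Var E}{(\kB T)^2}.
\end{equation}
This holds for every quantum measurement, and $C$ is the familiar quantum
limit~\cite{Correa}. For any statistic $f(y)$, the Cauchy--Schwarz inequality
also gives
\begin{equation}\label{eq:stat}
J\ge\frac{(T\partial_T\langle f\rangle)^2}{\Var f}.
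\end{equation}

In the rest of this section the trap is harmonic and isotropic. We put
$b=\hbar\omega/\kB T$, $q=e^{-b}$ and $\bar n=q/(1-q)$, so that
$C=d\,b^2q/(1-q)^2$. Without flashes, the image is a Gaussian with variance
proportional to $\bar n+\frac12$ at every flight time. Its information is
\begin{equation}\label{eq:J0}
J_0=\frac d2\Big[T\partial_T\ln\big(\bar n+\tfrac12\big)\Big]^2
   =\frac{2q}{(1+q)^2}\,C=\frac{C}{1+\cosh b}.
\end{equation}
No improvement of the camera can exceed $J_0$. A general Gaussian measurement
gives $\frac12{\rm Tr}[((\Sigma+\Sigma_{\rm M})^{-1}T\partial_T\Sigma)^2]$,
where $\Sigma=(\bar n+\frac12)I$ is the covariance of the state and
$\Sigma_{\rm M}\ge0$ that of the measurement~\cite{Cenni}. This is at most
$2J_0$ per atom, even if many atoms are measured jointly.

To do better at low temperature one needs a region of the image that the ground
state avoids. Take $d=1$, and let $w_n$ be the probability that level $n$
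arrives in a given region. If $q\le\frac12$ and $(1-2q)w_1>w_0$, then
\begin{equation}\label{eq:dark}
\frac JC\ge(1-q)\,\frac{[(1-2q)w_1-w_0]^2}{w_1+w_0/q}.
\end{equation}
To see this, apply (\ref{eq:stat}) to the indicator function of the region. Put
\[
c=q[(1-2q)w_1-w_0],\qquad P_*=(1-q)(w_0+qw_1),\qquad P_{**}=\sum_{n\ge2}p_nw_n.
\]
As $\bar n\le1$, we have
$T\partial_T\langle f\rangle=b\sum_np_n(n-\bar n)w_n\ge b(c+P_{**})$, while
$\Var f\le P_*+P_{**}$. Since $0<c\le P_*$, it follows that $J\ge b^2c^2/P_*$,
which is (\ref{eq:dark}). Its right-hand side increases with $w_1$ and
decreases with $w_0$.

One flash cannot produce a sufficiently large dark region.

\begin{result}\label{res:one}
For every one-flash sequence and every temperature,
\begin{equation}\label{eq:one}
J\le b^2\Big[\,3^{1/4}\pi^{1/2}\,d\,q^{3/4}+\sqrt{2d(d+1)}\;\bar n\Big]^2 .
\end{equation}
Hence $J/C=O(q^{1/2})$ as $q\to0$, even if the pattern is optimized separately
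at each temperature. This order is attained.
\end{result}

\begin{proof}
We first show that, for $c>0$ and $f,f',f''\in L^2(\mathbb R)$,
\begin{equation}\label{eq:ineq}
\int\frac{|f'|^4}{|f|^2+c^2|f'|^2}\le\frac\pi c\,\|f'\|\,\|f''\|,
\end{equation}
the integrand being zero where $f'=0$. Suppose that $f$ is real and set
$s=f/(cf')$. The quantity $f'^2\arctan s$, set to zero where $f'=0$, is a
continuously differentiable function of $(f,f')$ and tends to zero at infinity.
Its derivative is
\[
\frac{c\,f'^4}{f^2+c^2f'^2}+f'f''\Big(2\arctan s-\frac s{1+s^2}\Big).
\]
The bracket has modulus at most $\pi$, so integration gives (\ref{eq:ineq}).
For complex $f$, use
$(A_1+A_2)^2/(B_1+B_2)\le A_1^2/B_1+A_2^2/B_2$ to separate the real and
imaginary parts, and add the two bounds using Cauchy--Schwarz. Integrating over
the other coordinates, again with Cauchy--Schwarz, extends (\ref{eq:ineq}) to a
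partial derivative in $\mathbb R^d$.

Now let $f=\F(e^{i\phi_1}\psi_0)$, and let primes denote derivatives along an
axis $\alpha$. The state $e_\alpha$, with one quantum along that axis, has the
final amplitude $i\sqrt2f'$. By Plancherel's theorem, $\|f'\|^2=\frac12$ and
$\|f''\|^2=\frac34$ whatever $\phi_1$ is. Because
$P\ge p_0(|f|^2+2q|f'|^2)$, the conditional probability of $e_\alpha$ obeys
\[
\big\langle\Pr(e_\alpha|y)^2\big\rangle
\le4q^2\int\frac{|f'|^4}{|f|^2+2q|f'|^2}\le\sqrt3\,\pi\,q^{3/2}.
\]
The total number of quanta is
$N=\sum_\alpha1_{n=e_\alpha}+N1_{N\ge2}$. The last term has mean square at most
$2\langle N(N-1)\rangle=2d(d+1)\bar n^2$, and taking its conditional mean
cannot increase this. By (\ref{eq:J}),
$J\le b^2\big\langle\langle N|y\rangle^2\big\rangle$. The triangle inequality
now gives (\ref{eq:one}).

To attain the order we use the $\pi$ step of~\cite{Paur},
$e^{i\phi_1}=\sgn x$, along one axis. The ground-state amplitude is then smooth
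and odd. The amplitude of the first excited state is continuous and nonzero at
$y=0$. For the region $|y|<\sqrt q$ we thus have $w_0=O(q^{3/2})$, with $w_1$
of order $q^{1/2}$. Equation~(\ref{eq:dark}) gives $J/C$ at least of order
$q^{1/2}$.
\end{proof}

\section{Two-flash sequence and results}\label{sec:sequence}

\begin{result}\label{res:two}
Let $u_1,\dots,u_M$ be orthonormal in $L^2(\mathbb R^d)$, and let
$0<\varepsilon<1$. There are phases $\phi_1,\phi_2$ and disjoint open sets
$B_1,\dots,B_M$ such that the operator (\ref{eq:V}) satisfies
\begin{equation}\label{eq:sort}
\int_{B_n}|Vu_n(y)|^2\,dy\ge1-\varepsilon\qquad(n=1,\dots,M).
\end{equation}
Membership of $B_n$ depends only on the first coordinate $y_1$.
\end{result}

For a normalized superposition $\sum_nc_nu_n$, the triangle inequality then
gives $\big|\Pr(B_n)^{1/2}-|c_n|\big|\le\sqrt{M\varepsilon}$. The image
therefore performs a measurement in the basis $u_n$. Generalized measurements
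with finitely many outcomes on a finite-dimensional subspace are included. By
Naimark's theorem, each is a basis measurement on a larger finite-dimensional
subspace of $L^2$, followed by a grouping of outcomes.

The idea is as follows. The first flash turns each mode into a speckle pattern.
By chance, these patterns contain rows of equally spaced points along which the
phase of mode $n$ advances by $2\pi n/M$ per step, for all $n$ at once. Such a
row acts as a phased array, which sends different modes in different
directions. For any one spacing these rows are rare. By using many spacings,
however, we can cover almost all of the pattern with disjoint rows. The second
flash then steers rows of different spacing to different parts of the image.

\begin{proof}
We may take $M\ge2$. Put $\delta=\sqrt\varepsilon/6$,
$\zeta=e^{2\pi i/M}$ and $D={\rm diag}(\zeta,\zeta^2,\dots,\zeta^M)$. Fix an
integer $L\ge M^2/\delta^2$ and set $\gamma=\delta/2L$. We collect the modes in
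a vector $u(x)\in\mathbb C^M$.

\medskip\noindent\emph{1. A symmetry of the speckle.}
Step functions are dense in $L^2$. Using Gram--Schmidt, we may replace the
$u_n$, with error at most $\delta$ each, by orthonormal step functions on
finitely many cubes of a common grid. A dilation only rescales the phases and
the sets $B_n$. We may therefore refine the grid at will and then give its
cubes unit side. With $Q=[0,1)^d$ and $a$ running over a finite subset of
$\mathbb Z^d$,
\[
u=\sum_av_a1_{a+Q},\qquad\sum_av_av_a^\dagger=I,
\]
and $\max_a|v_a|\to0$ under refinement.

Let $Z$ be the finite set of assignments $z=(z_a)$ with
$z_a\in\{1,i,-1,-i\}$. We call its elements colours, and define
\[
G_k(z)=\sum_az_a\,e^{-ik\cdot a}\,v_a\in\mathbb C^M .
\]
This is $2\pi$-periodic in each component of $k$. For uniformly distributed
$z$, it is a sum of independent centred vectors, with
$\langle G_kG_k^\dagger\rangle_z=I$ and $\langle G_kG_k^{\sf T}\rangle_z=0$.
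By Lindeberg's central limit theorem it tends in law, under refinement, to a
standard complex Gaussian vector. Its second moment is always $M$, so the
convergence also holds in quadratic Wasserstein distance
\cite[Theorem 6.9]{Villani}. This is true along any sequence of values of $k$,
and hence uniformly in $k$.

The Gaussian law is invariant under $D$. We can thus fix a grid so fine that,
for every $k$, the laws of $G_k$ and $DG_k$ admit a coupling with mean square
distance at most $\gamma^2$. Such a coupling is described by a doubly
stochastic matrix on $Z\times Z$, which by Birkhoff's theorem is a mixture of
permutations. Some permutation $\Pi_k$ of $Z$ therefore satisfies
$\langle|G_k(\Pi_kz)-DG_k(z)|^2\rangle_z\le\gamma^2$. We take the first
minimizing permutation in a fixed list, so that $\Pi_k$ is measurable in $k$.
As $D$ is unitary and $\Pi_k$ preserves the uniform distribution, the triangle
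inequality gives
\begin{equation}\label{eq:orbit}
\big\langle|G_k(\Pi_k^jz)-D^jG_k(z)|^2\big\rangle_z\le j^2\gamma^2\le\delta^2/4
\qquad(0\le j<L).
\end{equation}

\medskip\noindent\emph{2. The first flash.}
Define
\begin{equation}\label{eq:rec}
\beta_0=1/|Z|,\qquad\beta_l=\beta_{l-1}-\beta_{l-1}^L .
\end{equation}
This positive sequence decreases to zero, its only fixed point. Choose $S$ such
that $M|Z|\beta_S\le\delta^2/2$.

Cut $Q$ along the first axis into $L^S$ equal slabs $s=0,\dots,L^S-1$. Give
slab $s$ a colour $z^{(s)}$, to be chosen in step~3. The first flash is an
array of lenses with these phases superposed:
\[
e^{i\phi_1(a+\xi)}=f_a(\xi)\,e^{i\lambda|\xi|^2/2}\quad(\xi\in Q),
\]
where $f_a=z_a^{(s)}$ on slab $s$ and $f_a=0$ outside $Q$. By
(\ref{eq:flight}),
\[
\F(e^{i\phi_1}u)(k)=i^{d/2}e^{-i|k|^2/2\lambda}\,\lambda^{-d/2}
\sum_av_ae^{-ik\cdot a}\,(U_{1/\lambda}f_a)(k/\lambda).
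\]
As $\lambda\to\infty$, $U_{1/\lambda}f_a\to f_a$ in $L^2$. Apart from the common
phase $i^{d/2}e^{-i|k|^2/2\lambda}$, the field is then within $\delta$, in
$L^2$, of
\begin{equation}\label{eq:Phi}
\Phi(k)=\lambda^{-d/2}\,G_k(z^{(s)})\quad\text{on slab $s$ of $\lambda Q$},
\end{equation}
with $\Phi=0$ outside $\lambda Q$. There are finitely many colourings, so one
large $\lambda$ serves for all of them. We choose it so that the slab thickness
$\Delta=\lambda/L^S$ is a multiple of $2\pi$.

\medskip\noindent\emph{3. Covering the speckle with rows.}
Each point of $\lambda Q$ can be written uniquely as
$k=\kappa+s\Delta\,\mathbf e$, where $\kappa$ lies in slab $0$ and $\mathbf e$
is the first unit vector. By periodicity, $G_k=G_\kappa$. Fix $\kappa$, call
the indices $s$ sites, and write each with $S$ digits in base $L$.

All sites are initially free. At stage $l=1,\dots,S$, group the sites into rows
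of $L$ that differ only in the $l$th digit. The points of a row are equally
spaced, by $\Delta_l=L^{l-1}\Delta$. Accept a row if all its sites are free and
their colours are, in order,
\[
z,\ \Pi_\kappa z,\ \dots,\ \Pi_\kappa^{L-1}z
\]
for some $z$. The sites of an accepted row are no longer free.

Let the colours be independent and uniform. We claim that, for every site and
every $z$, the probability that the site has colour $z$ and is free after stage
$l$ equals $\beta_l$. This holds for $l=0$. After stage $l-1$, the status of a
site depends only on the colours of the sites that share its digits
$l,\dots,S$. For the $L$ sites of a stage-$l$ row these sets are disjoint, so
their colour--status pairs are independent. A given site has colour $z$ and is
accepted at stage $l$ exactly when all $L$ sites of its row are free and have
specified colours. This has probability $\beta_{l-1}^L$, and (\ref{eq:rec})
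proves the claim.

Now define an ideal field $\Psi$. At the $j$th point of an accepted row
($j=0,\dots,L-1$), let $\Psi$ be $D^j$ times the value of $\Phi$ at the first
point of that row. Elsewhere let $\Psi=0$.

The probabilities just computed do not depend on $z$. Given the stage at which
a site is accepted, or given that it stays free, its colour is therefore
uniform. The stage also determines the position $j$ of the site in its row. The
mean of $\lambda^d|\Phi-\Psi|^2$ at an accepted site is thus at most
$\delta^2/4$, by (\ref{eq:orbit}). A site stays free with probability
$|Z|\beta_S$, and the mean is then $M$. Integrating over $\lambda Q$,
\[
\big\langle\|\Phi-\Psi\|^2\big\rangle\le\delta^2/4+M|Z|\beta_S\le\delta^2 .
\]
We fix a colouring for which $\|\Phi-\Psi\|\le\delta$. This determines
$\phi_1$. Each component of $\Psi$ then has norm $\|\Psi_n\|\le1+2\delta$.

\medskip\noindent\emph{4. The second flash.}
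Let $A_l$ be the set of all points accepted at stage $l$, over all $\kappa$.
These sets are measurable and disjoint. The $n$th component of $1_{A_l}\Psi$ is
\[
\Psi_{l,n}=\sum_{j=0}^{L-1}\zeta^{nj}\,\tau_l^j\,h_{l,n},
\]
where $\tau_l$ translates by $\Delta_l\mathbf e$, and $h_{l,n}$ is the
restriction of $\Phi_n$ to the first points of the rows in $A_l$. The terms have
disjoint supports, so $\|\Psi_{l,n}\|^2=L\|h_{l,n}\|^2$. The sum telescopes
under $\zeta^n\tau_l-1$, which gives
$\|(\zeta^n\tau_l-1)\Psi_{l,n}\|\le2\|h_{l,n}\|$. By Plancherel's theorem,
\[
\int\big|\zeta^ne^{-i\Delta_ly_1}-1\big|^2\,|\hat\Psi_{l,n}(y)|^2\,dy
\le\frac4L\,\|\Psi_{l,n}\|^2 .
\]
Let $R_{l,n}$ be the set on which $\Delta_ly_1$ is at distance less than
$\pi/M$ from $2\pi n/M$, modulo $2\pi$. For fixed $l$ these sets are disjoint.
Outside $R_{l,n}$ we have
$|\zeta^ne^{-i\Delta_ly_1}-1|\ge2\sin(\pi/2M)\ge2/M$, so
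\begin{equation}\label{eq:leak}
\int_{y\notin R_{l,n}}|\hat\Psi_{l,n}|^2\,dy
\le\frac{M^2}L\|\Psi_{l,n}\|^2\le\delta^2\|\Psi_{l,n}\|^2 .
\end{equation}

The second flash cancels the common phase of step~2 and adds the prism $lKk_1$
on $A_l$. The ideal final amplitude of mode $n$ is then
$\sum_l\hat\Psi_{l,n}(y-lK\mathbf e)$. Take $K$ so large that restricting the
$l$th term to $|y_1-lK|<K/2$, for every $l$, changes each of these $M$ finite
sums by at most $\delta$. Define
\[
B_n=\bigcup_{l=1}^S\big\{y:\ |y_1-lK|<K/2,\ \ y-lK\mathbf e\in R_{l,n}\big\}.
\]
The restricted terms have disjoint supports. By (\ref{eq:leak}), their sum has
norm at most $\delta\|\Psi_n\|\le2\delta$ outside $B_n$. Each of the four steps
introduced one further error of at most $\delta$. The norm of $Vu_n$ outside
$B_n$ is therefore at most $6\delta=\sqrt\varepsilon$.
\end{proof}

\section{Spatial resolution of the flashes and of the camera}
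\label{sec:resolution}

Result~\ref{res:two} does not rely on sharp edges or on a perfect camera. A
phase pattern, reduced to $[0,2\pi)$, is the limit almost everywhere of smooth
nonnegative patterns of compact support. By dominated convergence, the
corresponding flashes converge on every wave function. Smooth patterns of
finite extent therefore suffice.

The patterns can also be magnified. By (\ref{eq:flight}), after a long first
flight the modes approach their Fourier transforms, dilated by $t_0$, up to a
common phase. The first pattern can be designed for these limits, and its scale
$\ell$ then grows in proportion to $t_0$. The scale of the second pattern is
$\hbar t_1/m\ell$, and that of the image is $\ell t_2/t_1$. Choosing $t_0$,
$t_1$ and $t_2$ in turn makes all three as large as required.

Suppose finally that the camera adds a position error with a fixed
distribution, such as the point-spread function of a single photon event. In
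terms of $y$, this error tends to zero as $t_2\to\infty$. The sets $B_n$ are
open, so the additional probability of a wrong assignment also tends to zero.
For $d=2$ this assumes that the atom is kept within the depth of focus.

What magnification does not reduce is the \emph{number} of details. The proof
uses $L^S$ slabs per lens, which is far beyond any optical modulator.
Result~\ref{res:two} establishes what two flashes can do, and is not a
practical design. Section~\ref{sec:temperature} gives much simpler patterns for
the harmonic trap.

\section{Temperature results and comparison to free expansion}
\label{sec:temperature}

\begin{result}\label{res:temp}
Consider any trap with discrete levels $E_1\le E_2\le\cdots$, not all equal.
Let $0<T_1<T_2$, and suppose that the partition function and the energy variance
are finite at $T_2$. For every $\epsilon>0$, one fixed two-flash sequence gives
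$J\ge(1-\epsilon)C$ for all $T\in[T_1,T_2]$.
\end{result}

\begin{proof}
Apply Result~\ref{res:two} to the first $M$ eigenfunctions, propagated to the
first flash. Estimate the energy by $E_n$ on $B_n$, and by $E_1$ elsewhere. The
conditional mean minimizes the mean square error, so (\ref{eq:J}) gives
\[
(\kB T)^2(C-J)\le\varepsilon\,(E_M-E_1)^2
+\sum_{n>M}(E_n-E_1)^2e^{-(E_n-E_1)/\kB T_2}.
\]
The right-hand side does not depend on $T$. It becomes arbitrarily small on
taking $M$ large and then $\varepsilon$ small. On the interval, $T^2C$ is
continuous and positive, and hence bounded away from zero.
\end{proof}

In a harmonic trap, (\ref{eq:J0}) shows that the gain over a perfect image of a
free expansion approaches $1+\cosh(\hbar\omega/\kB T)$. This is $2$ in the
classical regime and grows exponentially at low temperature. Comparison with
Result~\ref{res:one} also shows that Result~\ref{res:two} is false for one
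flash.

Near the ground state, most of this gain is available from two staircases. We
describe one axis. Using the patterns on all $d$ axes multiplies both $J$ and
$C$ by $d$. For an even integer $L\ge4$, take
\begin{equation}\label{eq:stairs}
\begin{aligned}
e^{i\phi_1(x)}&=e^{i\pi s^2/L},&&s=\text{integer nearest to }2Lx/\pi,\\
e^{i\phi_2(k)}&=e^{i\pi j^2/L}\sgn(k-4j),&&j=\text{integer nearest to }k/4,
\end{aligned}
\end{equation}
and count the atoms in the central window $|y|<\pi/4L$. This combines three
known devices: a Talbot array illuminator~\cite{Lohmann}, the copying of a beam
to sharpen its far field~\cite{OSullivan}, and projection on a sign-reversed
mode~\cite{Tham}.

\begin{result}\label{res:stairs}
For the patterns (\ref{eq:stairs}),
\begin{equation}\label{eq:w}
w_0\le0.087/L^2,\qquad w_1\ge0.843\,(1-1/L^2).
\end{equation}
Consequently $\liminf J/C\ge0.843$ as $q\to0$ with $L^2q\to\infty$.
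\end{result}

\begin{proof}
The Gauss sum $\sum_{s=0}^{L-1}e^{i\pi s^2/L}=\sqrt L\,e^{i\pi/4}$ gives the
Fourier series
\[
e^{i\phi_1}=\sum_jc_je^{4ijx},\qquad
c_j=L^{-1/2}e^{i\pi/4}e^{-i\pi j^2/L}\sinc(\pi j/L),
\]
where $\sinc\theta=\sin\theta/\theta$. The field before the second flash is
$\sum_jc_jg(k-4j)$, with $g=\F\psi_n=(-i)^n\psi_n$. Cut $g$ into cells of width
$4$, and put $h_\mu(k)=\sgn(k)\,g(k+4\mu)\,1_{|k|<2}$. In copy $j$, cell $\mu$
receives the phase $e^{i\pi(j+\mu)^2/L}$. Summing over $j$ after the last
Fourier transform yields
\[
V\psi_n(y)=e^{i\pi/4}\sum_\mu e^{i\pi\mu^2/L-4i\mu y}\,
\hat h_\mu(y)\,W(4y-2\pi\mu/L),
\]
where $W(\theta)=L^{-1/2}\sum_j\sinc(\pi j/L)e^{-ij\theta}$. This function
equals $\sqrt L$ for $|\theta|<\pi/L$ modulo $2\pi$, and vanishes otherwise.

Only multiples $\mu$ of $L$ reach the central window. Those with $\mu\neq0$
come from the part of $g$ at $|k|>4L-2$. For $n=0,1$ we have
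$\int\psi_n^2e^{k^2/2}dk\le2^{3/2}$, so this part has norm below $2e^{-3L^2}$.
By unitarity, it changes $\sqrt{w_n}$ by less than that amount.

The term $\mu=0$ contributes the average of $|a_n(\theta)|^2$ over
$|\theta|<\pi/L$, where
$a_n(\theta)=\frac12\int_{-2}^2\sgn(k)\psi_n(k)e^{-i\theta k/4}dk$. Put
\[
\eta=\Big(\int_0^2\psi_1\Big)^2=\frac2{\sqrt\pi}(1-e^{-2})^2=0.8436\ldots
\]
By parity,
\[
|a_0|=\Big|\int_0^2\psi_0\sin\frac{\theta k}4\,dk\Big|\le|\theta|\sqrt{\frac\eta{32}},
\qquad
a_1=\int_0^2\psi_1\cos\frac{\theta k}4\,dk\ge\sqrt\eta\,\cos\frac\theta2 .
\]
The average of $\theta^2$ is $\pi^2/3L^2$. The average of $|a_0|^2$ is thus at
most $\pi^2\eta/96L^2$, and that of $|a_1|^2$ is at least
$\eta(1-\pi^2/12L^2)$. The rounding in (\ref{eq:w}) absorbs the correction
$2e^{-3L^2}$. The last statement follows from (\ref{eq:dark}).
\end{proof}

Table~\ref{tab:gain} evaluates these bounds. To indicate the scales, take
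$^{87}$Rb with $\omega=2\pi\times26$\,kHz, as in~\cite{Fuhrmanek}, and $L=8$. A
first flight of $0.9$\,ms gives $\ell\approx10~\mu$m. The first staircase then
has steps of $2~\mu$m, about thirty of which cover $|x|<3\ell$. For
$t_1=14$\,ms the steps of the second are also $2~\mu$m wide. The window has
width $2~\mu{\rm m}\times t_2/t_1$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$q$ & $L$ & $J_0/C$ (free expansion) & $J/C$ (staircases) & Gain $J/J_0$\\
\hline
$0.1$ & $4$ & $0.165$ & $\ge0.41$ & $\ge2.5$\\
$0.03$ & $8$ & $0.057$ & $\ge0.67$ & $\ge11$\\
$0.01$ & $16$ & $0.020$ & $\ge0.76$ & $\ge39$\\
\hline
\end{tabular}
\caption{Information per detected atom relative to the quantum limit, from
(\ref{eq:J0}), (\ref{eq:dark}) and (\ref{eq:w}). Here $q$ is the excited
fraction along one axis. Each gain exceeds $2$, the upper bound for Gaussian
measurements.}
\label{tab:gain}
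\end{table}

For a warm atom, part of the gain is available from one flash that records
position as well as momentum, in the manner of a Shack--Hartmann sensor (see
also~\cite{Cooper}). Divide an axis into strips of width $\Delta$, with a
uniformly random offset that is recorded, and set $\phi_1=jKx$ on strip $j$. As
$K\to\infty$ the strips separate, as in step~4 of Sect.~\ref{sec:sequence}. The
image then gives the centre $X$ of the strip and the residual momentum
$p=y-jK$.

The thermal state has
$\rho(x+\frac\kappa2,x-\frac\kappa2)=(2\pi\sigma^2)^{-1/2}
e^{-x^2/2\sigma^2-\sigma^2\kappa^2/2}$, with $\sigma^2=\bar n+\frac12$. Both
points must lie in the same strip to contribute. For $0\le\kappa<\Delta$ and
any test function $g$, this gives
\[
\langle g(X)\cos\kappa p\rangle
=(1-\kappa/\Delta)\,e^{-\sigma^2\kappa^2/2}\,\langle g(x+\xi)\rangle .
\]
Here $x$ is a centred Gaussian of variance $\sigma^2$, and $\xi$ is independent
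and uniform on a centred interval of length $\Delta-\kappa$.

The working point of~\cite{Fuhrmanek}, $T=20~\mu$K, corresponds to
$\sigma^2\approx16$. Take $\sigma^2=16$, $\Delta=4$ and
$f=X^2/16-3\cos(p/4)$. The two variances are $\Var(X^2/16)=2.339$ and
$\Var\cos(p/4)=0.236$, and the covariance is $-0.0057$. Hence $\Var f<4.50$,
while $\partial\langle f\rangle/\partial\ln\sigma^2>1.85$.
Equations~(\ref{eq:stat}) and (\ref{eq:J0}) give
\[
J/J_0\ge2\times1.85^2/4.50>1.5 .
\]
This also holds for large finite $K$, as one sees by truncating $X^2$ at a
large value before letting $K$ grow. At this working point, a prism array thus
gives a gain above $1.5$, and two flashes can approach the maximum of $2.0$.

\section{Analysis of the noise}\label{sec:noise}

We consider three imperfections. The first is incomplete detection. If the atom
is seen with a probability $\eta_{\rm det}$ that does not depend on its state,
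the information per shot is $\eta_{\rm det}J$. Free expansion suffers the same
factor. The gains above therefore apply both to single photon detection and to
imaging with near-unit efficiency.

The second is background light. Suppose that a fraction $\nu$ of the recorded
events is spurious, and that a spurious event falls in the window with
probability $w_{\rm bg}$. Then (\ref{eq:dark}) holds with $w_n$ replaced by
$(1-\nu)w_n+\nu w_{\rm bg}$. The bound is nearly unchanged when $\nu\ll1$ and
$\nu w_{\rm bg}\ll q$.

The third is an error in the imprinted phases, including their lens terms. We
have $\|(e^{i\phi'}-e^{i\phi})f\|\le\|(\phi'-\phi)f\|$. Let $\delta_1$ and
$\delta_2$ be the rms phase errors of the two flashes, weighted by the ideal
density of level $n$. By unitarity, $\sqrt{w_n}$ changes by at most
$\delta_1+\delta_2$. For example, take $q=0.03$, $L=8$ and
$\delta_1+\delta_2\le0.05$\,rad for $n=0,1$. Then $w_0\le0.0076$ and
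$w_1\ge0.741$, and (\ref{eq:dark}) still guarantees a gain above $8$. This
estimate is crude for blurred step edges, whose effect in a specific optical
system we have not analysed.

\section{Conclusion}\label{sec:conclusion}

We have shown that two phase-imprinting flashes make time-of-flight imaging a
universal measurement of the motion of a single atom, and that one flash does
not. Two flashes bring time-of-flight thermometry arbitrarily close to the
quantum limit in any trap. In a harmonic trap, two explicit staircases recover
$84\%$ of that limit at low temperature, where the fraction obtained from free
expansion tends to zero. Paraxial light obeys the same propagation law. Two is
therefore also the minimum number of phase planes needed to sort arbitrary
optical modes onto a camera with vanishing loss and cross-talk. It remains open
how few pixels a universal two-plane sorter requires, and how much of the gain
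survives in an actual apparatus.

\begin{thebibliography}{99}
\bibitem{Fuhrmanek} A. Fuhrmanek, A. M. Lance, C. Tuchendler, P. Grangier,
Y. R. P. Sortais and A. Browaeys, \emph{Imaging a single atom in a
time-of-flight experiment}, arXiv:1002.2311.
\bibitem{Bergschneider} A. Bergschneider \emph{et al.}, Phys. Rev. A
\textbf{97}, 063613 (2018).
\bibitem{Litvinov} A. Litvinov \emph{et al.}, \emph{Full-continuum ultrafast
quantum gas microscopy}, arXiv:2610.18994.
\bibitem{Brown} M. O. Brown \emph{et al.}, \emph{Time-of-flight quantum
tomography of single atom motion}, arXiv:2203.03053.
\bibitem{Verstraten} J. Verstraten \emph{et al.}, \emph{In-situ imaging of a
single-atom wave packet in continuous space}, arXiv:2404.05699.
\bibitem{Cooper} N. R. Cooper, Y. Yang and C. Weitenberg, \emph{Phase-space
microscopes for quantum gases}, arXiv:2603.29568.
\bibitem{Cenni} M. F. B. Cenni, L. Lami, A. Ac\'in and M. Mehboudi,
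\emph{Thermometry of Gaussian quantum systems using Gaussian measurements},
arXiv:2110.02098.
\bibitem{Liu} J. Liu, Z. Wang and D. Ma, \emph{Gaussian Fisher information is
superadditive}, arXiv:2610.02625.
\bibitem{Glatthard} J. Glatthard \emph{et al.}, \emph{Optimal cold atom
thermometry using adaptive Bayesian strategies}, arXiv:2204.11816.
\bibitem{Vybornyi} I. Vybornyi \emph{et al.}, \emph{Sideband thermometry of ion
crystals}, arXiv:2306.07880.
\bibitem{Morizur} J.-F. Morizur \emph{et al.}, J. Opt. Soc. Am. A \textbf{27},
2524 (2010).
\bibitem{Berkhout} G. C. G. Berkhout \emph{et al.}, Phys. Rev. Lett.
\textbf{105}, 153601 (2010).
\bibitem{Fontaine} N. K. Fontaine \emph{et al.}, \emph{Laguerre-Gaussian mode
sorter}, arXiv:1803.04126.
\bibitem{Cohen} K. Cohen, Y. Yosif-Or, Y. Oz and A. Arie, \emph{Single plane
spatial mode sorter}, arXiv:2604.14119.
\bibitem{Fickler} R. Fickler \emph{et al.}, \emph{Full-field mode sorter using
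two optimized phase transformations for high-dimensional quantum cryptography},
arXiv:1905.01175.
\bibitem{Kupianskyi} H. Kupianskyi, S. A. R. Horsley and D. B. Phillips,
\emph{High-dimensional spatial mode sorting and optical circuit design using
multi-plane light conversion}, arXiv:2209.11081.
\bibitem{Tsang} M. Tsang, R. Nair and X.-M. Lu, \emph{Quantum theory of
superresolution for two incoherent optical point sources}, arXiv:1511.00552.
\bibitem{Paur} M. Pa\'ur \emph{et al.}, \emph{Tempering Rayleigh's curse with
PSF shaping}, arXiv:1809.00633.
\bibitem{Hu} C.-N. Hu, J. Xin and X.-M. Lu, \emph{Approaching quantum limits in
sub-Rayleigh resolution using phase modulation optimization}, arXiv:2611.08034.
\bibitem{Nehoran} B. Nehoran, J. Slote and H. Yuen, \emph{All unitaries have
constant depth quantum circuits}, arXiv:2609.40351.
\bibitem{Correa} L. A. Correa, M. Mehboudi, G. Adesso and A. Sanpera, Phys.
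Rev. Lett. \textbf{114}, 220405 (2015).
\bibitem{Villani} C. Villani, \emph{Optimal Transport: Old and New} (Springer,
2009).
\bibitem{Lohmann} A. W. Lohmann and J. A. Thomas, Appl. Opt. \textbf{29}, 4337
(1990).
\bibitem{OSullivan} M. N. O'Sullivan, M. Mirhosseini, M. Malik and R. W. Boyd,
\emph{Near-perfect sorting of orbital angular momentum and angular position
states of light}, arXiv:1208.2891.
\bibitem{Tham} W. K. Tham, H. Ferretti and A. M. Steinberg, \emph{Beating
Rayleigh's curse by imaging using phase information}, arXiv:1606.02666.
\end{thebibliography}

\end{document}
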